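# Importance sampling of arbitrary order for weakly interacting diffusions, without a smooth HJB solution

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bezemek and Heldman estimate $\mathbb E e^{-NG(\mu^N_T)}$ for $N$ weakly interacting diffusions with relative error $O(N^{-1/2})$. They assume that a Hamilton–Jacobi–Bellman (HJB) equation on Wasserstein space has a smooth solution and that certain expansions in $1/N$ hold. These hypotheses can fail for smooth data. Under assumptions on the data alone, we construct for every $k$ a bounded feedback with relative error $O(N^{-k})$. No convexity is needed, and the optimal paths may be non-unique, degenerate, or form a continuum. We also obtain a uniform expansion of the expectation to all orders.

## 1. Results

### 1.1 The problem and previous work

Let $\mathcal P$ be the probability measures on $\mathbb R^d$ with the weak topology, and put $\mu_{\mathbf x}=\frac1N\sum_i\delta_{x_i}$. Consider
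$$dX^i_s=b(X^i_s,\mu^N_s)\,ds+\sigma(X^i_s,\mu^N_s)\,dW^i_s,\qquad \mu^N_s=\mu_{\mathbf X_s},\quad \mathbf X_t=\mathbf x .$$
We wish to estimate $p_N=p_N(t,\mathbf x)=\mathbb E\,e^{-NG(\mu^N_T)}$.

Given bounded feedbacks $v_i(s,\mathbf x)$, add $\sigma v_i$ to the drift of particle $i$, and write $\hat{\mathbb P}$ for the law of the controlled system. By Girsanov's theorem,
$$\mathcal W=\exp\Big(-NG(\mu^N_T)-\sum_i\int_t^Tv_i\cdot dW^i-\frac12\sum_i\int_t^T|v_i|^2ds\Big)$$
satisfies $\hat{\mathbb E}\mathcal W=p_N$. Its relative error is $\mathrm{RE}_N=(\hat{\mathbb E}|\mathcal W/p_N-1|^2)^{1/2}$. The scheme is *log-efficient* if $\log(1+\mathrm{RE}_N^2)=o(N)$. The feedback $\sigma^\top\nabla_{x_i}\log p_N$ has zero error but requires the answer. The aim is to build a good feedback from mean-field objects that do not depend on $N$.

The strongest results I know for this problem are those of Bezemek and Heldman [BH], who use $v_i=-\sigma^\top\partial_\mu\Psi(s,\mu_{\mathbf x})(x_i)$.

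- Their Theorem 2.4 gives log-efficiency if $\Psi$ is a classical subsolution of the HJB equation whose initial value is the large deviation rate.
- Their Theorem 2.5 gives $\mathrm{RE}_N\to0$, and with one more order of expansion $\mathrm{RE}_N=O(N^{-1/2})$. It assumes that $\Psi$ is a global $C^{1,2}_b$ solution and that two prelimit equations have smooth solutions with expansions in $1/N$. Justifying these assumptions is left open.

The finite-dimensional precursors are [DW, VW, Sp].

There is also work on $p_N$ itself. Bolthausen [Bo] and Ben Arous–Brunaud [BB] studied leading-order Laplace asymptotics, including degenerate minimizers. Moreover, $-\frac1N\log p_N$ is the value of an $N$-particle control problem. For smooth non-convex costs and constant noise, such values converge at rate $N^{-1/2}$ globally [DDJ], and at rate $1/N$ locally where the optimizer is unique and stable [CJMS]. Munoz [Mu] found the optimal rates for merely Lipschitz costs. These three papers allow more general Hamiltonians than the quadratic one arising here.

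### 1.2 Assumptions

Write $\|\cdot\|_r$ for the norm of $C^r_b=C_b^r(\mathbb R^d)$. For $r\ge1$, let $E_r$ be the closure of the finite signed measures in $(C^r_b)^*$, with norm $\|\cdot\|_{-r}$. Then $E_r\subset E_{r+1}$. Put $a=\sigma\sigma^\top$.

**(H1)** We have $b(x,\mu)=b_0(x)+b_1(x,\mu)$ with $\nabla b_0\in C_b^\infty$. The maps $\mu\mapsto b_1(\cdot,\mu)$, $\sigma(\cdot,\mu)$, $G(\mu)$ are defined on $\bigcup_rE_r$. For each $r$ they are smooth from $E_r$ to $C^r_b$, $C^r_b$, $\mathbb R$ respectively, and they and their derivatives are bounded on bounded sets.

**(H2)** For some orthogonal projection $\Pi$ and some $\kappa>0$, we have $\kappa\Pi\le a\le\kappa^{-1}\Pi$ on $\mathbb R^d\times\mathcal P$.

Assumption (H1) covers coefficients $F(x,\int h(x,y)\mu(dy))$ and costs $F(\int h\,d\mu^{\otimes n})$ with $F,h\in C_b^\infty$. Assumption (H2) covers every uniformly elliptic $\sigma(x,\mu)$ and every constant $\sigma$, so kinetic models are included. A running cost $\int F(\mu_s)ds$ can be included by adding a noiseless coordinate with drift $F(\mu)$.

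Adding a constant to $G$, we assume $0\le G\le M$ on $\mathcal P$.

A *mean-field control* is a Borel function $v(s,x)$ with $\sup_s\|v_s\|_r<\infty$ for all $r$. Its *flow* from $(t,\mu)$ is $m_s=\mathrm{Law}(X_s)$, where
$$dX_s=[b(X_s,m_s)+\sigma(X_s,m_s)v_s(X_s)]ds+\sigma(X_s,m_s)dW_s,\qquad X_t\sim\mu .$$
Its *energy* is $A(v)=\frac12\int_t^T\langle|v_s|^2,m_s\rangle ds$. The value function is $U(t,\mu)=\inf_v\{A(v)+G(m_T)\}$.

### 1.3 Main results

**Theorem 1.** Assume (H1) and (H2), and let $\mathcal K_0\subset\mathcal P$ be tight. There exist an integer $K$, bounded functions $\zeta\ge0,S_0,S_1,\dots$ on $[0,T]\times\mathcal P\times\mathbb R^K$, a function $V$ on $\mathbb R^d$, and constants $R_1,C_1$, all independent of $N$ and $k$, with the following properties. The function $\zeta$ vanishes for $\theta$ outside a bounded set. Define
$$I_{N,k}(t,\mu)=\Big(\frac N{2\pi}\Big)^{K/2}\int_{\mathbb R^K}\zeta(t,\mu,\theta)\exp\Big(-\sum_{j=0}^kN^{1-j}S_j(t,\mu,\theta)\Big)d\theta,$$
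$$B_N(t,\mu)=e^{N[\langle V,\mu\rangle-R_1+C_1(T-t)]},\qquad v_i(t,\mathbf x)=\sigma(x_i,\mu_{\mathbf x})^\top\nabla_{x_i}\log\big[(I_{N,k}+B_N)(t,\mu_{\mathbf x})\big].$$
For every integer $k\ge0$ there are $C,N_0$ such that the following hold for all $N\ge N_0$, $t\in[0,T]$ and $\mu_{\mathbf x}\in\mathcal K_0$.

**(a)** The feedbacks satisfy $|v_i|\le C$ everywhere, and
$$\mathrm{RE}_N\le CN^{-k},\qquad \mathcal W\le(1+CN^{-k})\,p_N\quad\text{almost surely}.$$

**(b)** $|\log p_N-\log I_{N,k}(t,\mu_{\mathbf x})|\le CN^{-k}$.

**(c)** $C^{-1}e^{-NU(t,\mu_{\mathbf x})}\le p_N\le CN^{K/2}e^{-NU(t,\mu_{\mathbf x})}$.

The function $S_0$ comes from a forward–backward PDE system on $\mathbb R^d$, and the $S_j$ come from the explicit recursion (15).

Already $k=1$ improves the order in [BH], and nothing is assumed about the HJB equation. Part (c) gives the rate $(\log N)/N$ for the convergence of values, without uniqueness or stability of optimizers. For periodic data, all the statements are uniform over all initial configurations.

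**Corollary 2.** If $b,\sigma$ satisfy (H1) and (H2), and $G$ is only bounded and continuous on $\mathcal P$, then the feedbacks of Theorem 1 for suitable smooth approximations of $G$ are log-efficient.

The next example shows that the hypotheses removed from [BH] are real restrictions.

**Proposition 3.** For every $d\ge2$ there are data satisfying (H1) and (H2) such that, for $t=0$, $\mathbf x=0$, some $c>0$ and large $N$:

1. $p_N\ge cN^{(d-1)/2}e^{-NU(0,\delta_0)}$. In particular, the expansion assumed in [BH, Theorem 2.5] fails.
2. $\mathrm{RE}_N$ grows exponentially for every sequence of bounded feedbacks whose Euclidean Lipschitz constants, as maps $\mathbb R^{dN}\to\mathbb R^{dN}$, are bounded uniformly in time and $N$.

These are versions of known finite-dimensional phenomena [CD, GW].

**Scope.** We require more smoothness of $b,\sigma$ than [BH] state explicitly, and we require (H2). As in [BH], the results concern continuous-time estimators. I make no claim about the cost of evaluating the feedback, and $K$ may be large.

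**Method.** We add a penalty $\frac12|Y-\theta|^2$, where $Y$ consists of finitely many linear observables of the path. Integrating over $\theta$ removes the penalty exactly. For well-chosen $Y$, the penalized value function is smooth wherever it matters, even when $U$ is not.

Gaussian convexification is the Hubbard–Stratonovich device, used for equilibrium mean-field measures in [BBD, LM]. The integral $I_{N,k}$ is a real analogue of the expansions used at caustics [Du], and a continuous version of the soft minimum of subsolutions in [DW]. We also use the duality computation of [LL], a stability argument in the spirit of [BC], and correctors like those in [BH, CST].

## 2. Linear preliminaries

Each $\|\cdot\|_{-r}$ gives a complete metric for the weak topology of $\mathcal P$. The map $x\mapsto\delta_x$ is of class $C_b^r$ into $E_{r+1}$. A continuous linear functional $\ell$ on $E_{r+1}$ satisfies $\ell(\rho)=\langle\ell(\delta_\bullet),\rho\rangle$ for $\rho\in E_r$, by density of measures. For a path $\rho$, put $\|\rho\|_*=\sup_s\|\rho_s\|_{-3}$.

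Let $\mathcal C^r$ be the space of functions of $(s,x)$ whose $x$-derivatives up to order $r$ are bounded and jointly continuous. Given $\beta,\varsigma,c\in\mathcal C^\infty$, let $X^{s,x}$ be the diffusion with generator $L=(b_0+\beta)\cdot\nabla+\frac12\varsigma\varsigma^\top:\nabla^2$. Define the propagator
$$P_{s,s'}\varphi(x)=\mathbb E\Big[\varphi(X^{s,x}_{s'})\,e^{-\int_s^{s'}c_\tau(X^{s,x}_\tau)d\tau}\Big].$$
The spatial derivatives of $X^{s,x}$ have moments of all orders, bounded uniformly in $x$, with no ellipticity required [Ku, §4.6]. Hence
$$\|P_{s,s'}\varphi\|_r\le C\|\varphi\|_r,\tag{1}$$
where $C$ depends only on $b_0,r,T$ and bounds for $\sup_s\|\beta_s\|_{r+1}$, $\sup_s\|\varsigma_s\|_{r+1}$ and $\int\|c_s\|_rds$. Itô's formula gives Duhamel's identity
$$P'_{s,s'}-P_{s,s'}=\int_s^{s'}P'_{s,\tau}\,(L'-c'-L+c)_\tau\,P_{\tau,s'}\,d\tau .\tag{2}$$
Iterating (2) gives a Taylor expansion in the coefficients, losing two spatial derivatives at each step. Thus:

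**(D)** The map $(\beta,\varsigma,c)\mapsto P_{s,s'}$ is $n$ times continuously differentiable from $\mathcal C^{r+2n+3}$ to the bounded operators $C_b^{r+2n+2}\to C^r_b$, uniformly in $s,s'$. Its derivatives are bounded on bounded sets.

The following lemma says that finitely many observables almost determine any perturbation of a flow.

**Lemma 4.** Let $\mathcal K\subset\mathcal P$ be compact and let $B,\varepsilon>0$. There are $K$ and $\phi\in C_c^\infty([0,T]\times\mathbb R^d;\mathbb R^K)$ with the following property. Let $Q$ be a propagator with $c=0$ and $\|\beta_s\|_4,\|\varsigma_s\|_4\le B$. Let $\nu\in C([t,T];\mathcal K)$, and define $\rho$ by
$$\langle\varphi,\rho_s\rangle=\int_t^s\big\langle(\xi_\tau\cdot\nabla+\Xi_\tau:\nabla^2)Q_{\tau,s}\varphi,\nu_\tau\big\rangle d\tau,\tag{3}$$
where $\mathcal N^2:=\int_t^T\langle|\xi_\tau|^2+|\Xi_\tau|^2,\nu_\tau\rangle d\tau<\infty$. Then $\rho\in C([t,T];E_3)$ and
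$$\|\rho\|_*\le\varepsilon\Big(\mathcal N+\Big|\int_t^T\langle\phi_s,\rho_s\rangle ds\Big|\Big).\tag{4}$$
For fixed $Q$ and $\nu$, the linear map $(\xi,\Xi)\mapsto\rho$ is compact.

*Proof.* Normalize $\mathcal N=1$ and put $\rho_s=0$ for $s<t$. By (1), $|\langle\varphi,\rho_s\rangle|\le C\|\varphi\|_2$.

Let $\chi$ be a smooth cutoff with values in $[0,1]$, equal to $1$ for $|x|\le1$ and to $0$ for $|x|\ge2$. Put $\chi_R=\chi(\cdot/R)$. For $\|\varphi\|_3\le1$, the functions $Q_{\tau,s}((1-\chi_R)\varphi)$ are bounded in $C^3_b$. By moment bounds for the diffusion, they tend to zero locally uniformly as $R\to\infty$, uniformly in all parameters. By interpolation, so do their first two derivatives. Tightness of $\mathcal K$ and Cauchy–Schwarz now give $\|(1-\chi_R)\rho_s\|_{-3}\to0$ uniformly. Since $\chi_R\rho_s$ is a compactly supported distribution of order two, mollification shows that $\rho_s\in E_3$.

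For fixed $R$, the functions $\chi_R\varphi$ form a precompact set in $C^2_b$. So there are finitely many $\psi_j\in C_c^\infty$ with the following property: for each $\|\varphi\|_3\le1$, some $j$ satisfies $|\langle\varphi-\psi_j,\rho_s\rangle|\le\varepsilon/2$ for all $s$ and all admissible $\rho$.

We have $\|Q_{\tau,s'}\psi_j-Q_{\tau,s}\psi_j\|_2\le C_j|s'-s|$. Hence the functions $s\mapsto\langle\psi_j,\rho_s\rangle$ are uniformly $\frac12$-Hölder. As $\varepsilon$ is arbitrary, this proves that $\rho$ is continuous. It also provides finitely many smooth probability densities $\omega_l$ on $[0,T]$ such that each $\langle\psi_j,\rho_s\rangle$ is within $\varepsilon/2$ of one of the averages $\int\omega_l(\tau)\langle\psi_j,\rho_\tau\rangle d\tau$. Then $\phi=(\varepsilon^{-1}\omega_l\psi_j)_{l,j}$ satisfies (4).

Compactness follows because, for every $\varepsilon$, the last term of (4) is given by a bounded operator of finite rank. ∎

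## 3. The penalized control problem

In this section $\phi\in C_c^\infty([0,T]\times\mathbb R^d;\mathbb R^K)$ is arbitrary. For $z=(t,\mu,\theta)$ and a mean-field control $v$ with flow $m$, put
$$Y(m)=\int_t^T\langle\phi_s,m_s\rangle ds,\qquad J(z;v)=A(v)+G(m_T)+\tfrac12|Y(m)-\theta|^2,\qquad S(z)=\inf_vJ(z;v).$$
Then $U=\inf_\theta S$. Dynamic programming holds for the state
$$z_s=(s,m_s,\theta_s),\qquad \theta_s=\theta-\int_t^s\langle\phi_\tau,m_\tau\rangle d\tau .$$

Replace $\sigma$ by $\Pi\sigma$. This changes nothing on $\mathcal P$, and gives $a=\Pi a\Pi$ on every $E_r$. For a function $u$, define
$$h(\mu,u)=b_1(\cdot,\mu)\cdot\nabla u+\tfrac12a(\cdot,\mu):(\nabla^2u-\nabla u\otimes\nabla u),$$
$$\mathcal H(\mu,u)=\langle h(\mu,u),\mu\rangle,\qquad f(\mu,u)(x)=\langle D_\mu h(\mu,u)[\delta_x],\mu\rangle .$$
Thus $D_\mu\mathcal H(\mu,u)[\delta_\bullet]=h+f$.

An *arc* on $[t,t_1]$ is a triple $(m,u,\lambda)$, with $u\in\mathcal C^\infty$ and $\lambda\in\mathbb R^K$, such that $m$ is the flow of $v^*_s=-\sigma(\cdot,m_s)^\top\nabla u_s$ and
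$$\partial_su+b_0\cdot\nabla u+h(m_s,u_s)+f(m_s,u_s)+\lambda\cdot\phi_s=0.\tag{5}$$
Along an arc, $Q$ denotes the Markov propagator of
$$\mathcal A_s=(b-a\nabla u_s)\cdot\nabla+\tfrac12a:\nabla^2,$$
with coefficients evaluated at $m_s$.

An *extremal at $z$* is an arc on $[t,T]$ with
$$m_t=\mu,\qquad u_T=DG(m_T)[\delta_\bullet],\qquad\lambda=Y(m)-\theta .$$
Its cost is $J(z;v^*)$. It is *optimal* if this cost equals $S(z)$.

**Lemma 5 (a priori bound).** For an extremal of energy at most $L$ and any $r\ge1$, the quantity $\sup_s\|u_s\|_r$ is bounded in terms of the data, $r$, $L$ and a bound for $\sup_s\|\lambda\cdot\phi_s\|_r$ only.

*Proof.* Choose orthonormal coordinates in which $\Pi$ is a coordinate projection. Put
$$q=|\nabla u|+|\Pi\nabla u|^2+|\Pi\nabla^2u\,\Pi|,\qquad \mathfrak d=\frac{|\Pi\nabla^2u\,\Pi|^2}{1+|\Pi\nabla u|^2}.$$
By (H1), $\|f(m_s,u_s)\|_r\le C_r\langle q_s,m_s\rangle$. Differentiating (5) therefore gives
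$$|(\partial_s+\mathcal A_s)\partial_ju|\le C(1+q+\langle q_s,m_s\rangle).$$

Let $\gamma(p)=\int_0^p\arctan$. Then $\gamma\ge0$, $\gamma'$ is bounded, $\gamma''(p)=(1+p^2)^{-1}$ and $|p|\le C(1+\gamma(p))$. Put $y(s)=\sum_j\langle\gamma(\partial_ju_s),m_s\rangle$. Itô's formula and (H2) give
$$y(s)+\frac\kappa2\int_s^T\langle\mathfrak d,m\rangle d\tau\le C+C\int_s^T\langle q,m\rangle d\tau .$$
For every $\alpha>0$, Young's inequality gives
$$q\le\alpha\mathfrak d+C_\alpha\Big(1+\sum_j\gamma(\partial_ju)+|\Pi\nabla u|^2\Big).$$
Also $\int_t^T\langle|\Pi\nabla u|^2,m\rangle d\tau\le2L/\kappa$. Take $\alpha$ small, absorb the term in $\mathfrak d$, and apply Gronwall's lemma. This bounds $\int_t^T\langle q,m\rangle d\tau$, and hence $\int_t^T\|f\|_rd\tau$.

By (5), $e^{-u_s}=P_{s,T}e^{-u_T}$, where $P$ has coefficients $b(\cdot,m_s)$, $\sigma(\cdot,m_s)$ and potential $f+\lambda\cdot\phi$. So $e^{-u}$ is bounded below by a positive constant, and is bounded in $C_b^r$ by (1). ∎

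**Lemma 6 (comparison).** Let $(m,u,\lambda)$ be an arc on $[t,t_1]$. Let $v$ be a control on this interval with flow $m'$, from any initial law. Put
$$\rho=m'-m,\qquad\mathcal E=\int_t^{t_1}\langle|v+\sigma(\cdot,m')^\top\nabla u|^2,m'\rangle ds .$$
With energies taken over $[t,t_1]$, and with constants depending only on the data and $\sup_s\|u_s\|_5$,
$$A(v)-A(v^*)+\langle u_{t_1},\rho_{t_1}\rangle-\langle u_t,\rho_t\rangle+\lambda\cdot\int_t^{t_1}\langle\phi,\rho\rangle ds=\tfrac12\mathcal E+O(\|\rho\|_*^2),\tag{6}$$
$$\|\rho\|_*\le C\big(\|\rho_t\|_{-3}+\sqrt{(t_1-t)\mathcal E}\big).\tag{7}$$
If $\rho_t=0$, then $\rho$ has the form (3) with $\nu=m'$ and $\mathcal N\le C(\sqrt{\mathcal E}+\|\rho\|_*)$.

*Proof.* Apply Itô's formula to $u$ along $m'$, use (5), and complete the square:
$$A(v)+\langle u_{t_1},m'_{t_1}\rangle-\langle u_t,m'_t\rangle+\lambda\cdot\int\langle\phi,m'\rangle ds=\tfrac12\mathcal E+\int\big(\mathcal H(m',u)-D_\mu\mathcal H(m,u)[m']\big)ds .$$
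Subtract the same identity for $v^*$ and apply Taylor's formula to $\mathcal H(\cdot,u)$ on $E_3$. This gives (6).

Write $b',\sigma',a'$ for the coefficients at $m'$. Itô's formula for $Q_{\tau,s}\varphi$ shows that $\rho_s-Q_{t,s}^*\rho_t$ has the form (3), with $\nu=m'$ and
$$\xi=b'-b+\sigma'(v+\sigma'^\top\nabla u)-(a'-a)\nabla u,\qquad\Xi=\tfrac12(a'-a).$$
These satisfy $|\xi_\tau|+|\Xi_\tau|\le C(|v+\sigma'^\top\nabla u|+\|\rho_\tau\|_{-3})$. This proves the last assertion, and Gronwall's lemma gives (7). ∎

For an extremal at $z=(t,\mu,\theta)$ and a control started at $z'=(t,\mu',\theta')$, (6) becomes
$$J(z';v)-J(z;v^*)=\langle u_t,\mu'-\mu\rangle-\lambda\cdot(\theta'-\theta)+\tfrac12\mathcal E+\tfrac12|Y(\rho)-\theta'+\theta|^2+O(\|\rho\|_*^2).\tag{8}$$
We can achieve $\mathcal E=0$ by solving the McKean–Vlasov equation with drift $b-a\nabla u$ from $\mu'$. So an optimal extremal satisfies
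$$S(z')\le S(z)+\langle u_t,\mu'-\mu\rangle-\lambda\cdot(\theta'-\theta)+C\big(\|\mu'-\mu\|_{-3}^2+|\theta'-\theta|^2\big),\tag{9}$$
where $C$ now also depends on $\phi$.

**The fixed-point map.** Given $(m,u)$ and parameters $(\mu,\theta)$, set $g=DG(m_T)[\delta_\bullet]$ and $\lambda=Y(m)-\theta$. Let $P$ have coefficients $b(\cdot,m_s)$, $\sigma(\cdot,m_s)$ and potential $f(m_s,u_s)+\lambda\cdot\phi_s$. Define $\mathcal T(m,u)=(\tilde m,\tilde u)$ by
$$\tilde u_s=-\log P_{s,T}e^{-g},\qquad\tilde m_s=\tilde Q_{t,s}^*\mu .$$
Here $\tilde Q$ is the Markov propagator with drift $b-a\nabla\tilde u$ and noise coefficient $\sigma$, both evaluated at $m_s$. For $\mu\in\mathcal P$, the fixed points of $\mathcal T$ are exactly the extremals.

**Lemma 7 (existence and compactness).** Every $z$ has an optimal extremal. If $z_n\to z$, then any extremals at $z_n$ with bounded costs have a subsequence converging to an extremal at $z$. Along it, the flows converge uniformly, and the multipliers $\lambda$ and the costs converge.

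*Proof. Short arcs.* Prescribe $\lambda$, $m_t=\mu\in\mathcal P$ and $u_{t_1}=g\in C_b^\infty$, and consider the corresponding version of $\mathcal T$ on $[t,t_1]$. By (1), it preserves
$$C([t,t_1];\mathcal P)\times\{u\in\mathcal C^5:\ \sup_s\|u_s\|_5\le B\}$$
if $B$ is large in terms of $\|g\|_5$ and $t_1-t$ is then small. By (2), its Lipschitz constant for the norms $\|\cdot\|_*$ and $\sup_s\|\cdot\|_5$ is $O(t_1-t)$. So an arc with these data exists on short intervals. For fixed $\phi$, the admissible length and $B$ depend only on bounds for $\|g\|_7$ and $|\lambda|$.

*Backward induction.* Fix $L$. Extremals of cost at most $L$ have $|\lambda|\le\sqrt{2L}$, so Lemma 5 bounds them uniformly. Suppose optimal extremals exist at all points with time $t_1$ and $S<L$. This is trivially true for $t_1=T$. We prove it for $t\in[t_1-\tau,t_1]$, with $\tau>0$ depending only on $L$, $\phi$ and the data.

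Let $S(z)<L$ and take minimizing controls $v^n$. Their energies are bounded, so their flows $m^n$ are tight. Along a subsequence, $(m^n_{t_1},\theta^n_{t_1})\to(\nu,\vartheta)$, and the energies on $[t,t_1]$ converge to some $A$. Applying (9) with base points $(t_1,m^n_{t_1},\theta^n_{t_1})$ gives
$$A+S(t_1,\nu,\vartheta)\le S(z).$$

Take an optimal extremal $(m,u,\lambda)$ at $(t_1,\nu,\vartheta)$. Take a short arc $(\bar m,\bar u,\lambda)$ on $[t,t_1]$ with $\bar m_t=\mu$ and $\bar u_{t_1}=u_{t_1}$. Let $\bar A$ be its energy and $(\bar\nu,\bar\vartheta)$ its final state. Put
$$D=\|\bar\nu-\nu\|_{-3}^2+|\bar\vartheta-\vartheta|^2,\qquad\ell=\langle u_{t_1},\bar\nu-\nu\rangle-\lambda\cdot(\bar\vartheta-\vartheta).$$
Compare $v^n$ with the short arc by (6) and (7), and note that $D\le C\liminf_n\|m^n-\bar m\|_*^2$. For small $\tau$, this gives
$$A-\bar A-\ell\ge cD/\tau .$$
On the other hand, dynamic programming and (9) give
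$$A+S(t_1,\nu,\vartheta)\le S(z)\le\bar A+S(t_1,\bar\nu,\bar\vartheta)\le\bar A+S(t_1,\nu,\vartheta)+\ell+CD .$$
If $\tau<c/C$, these force $D=0$, then $\ell=0$ and $A=\bar A$. The two arcs therefore join to form an optimal extremal at $z$. Finitely many steps cover $[0,T]$, and $L$ was arbitrary.

*Compactness.* Extend the extremals as constants before their initial times. By Lemma 5 and (5), the $u^n$ and all their spatial derivatives are bounded and locally equi-Lipschitz in $(s,x)$. The flows are tight and equicontinuous, and the $\lambda_n$ are bounded. Apply Arzelà–Ascoli and pass to the limit in the equations and the costs. ∎

## 4. A penalty that makes the value function smooth

### 4.1 Choice of constants

The order of the choices matters: $\phi$ is chosen after all the constants it has to dominate.

Choose radii $r_j\ge1$ with $r_{j+1}\ge2r_j$ and $\mu(|x|>r_j)\le2^{-j}$ for $\mu\in\mathcal K_0$. Put $V=\sum_{j\ge1}(1-\chi_{r_j})$. Then $V\ge0$ is smooth and tends to infinity, $(1+|x|)|\nabla V|+|\nabla^2V|$ is bounded, and $\langle V,\mu\rangle\le1$ on $\mathcal K_0$.

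Let $\mathcal L_N$ be the generator of the uncontrolled particles. Fix $C_1$, independent of $N$, such that
$$|\mathcal L_Ne^{N\langle V,\mu_{\mathbf x}\rangle}|\le(C_1-1)Ne^{N\langle V,\mu_{\mathbf x}\rangle}.\tag{10}$$
Set $R_0=M+2+C_1T$ and $R_1=R_0+C_1T+M+1$.

Along an extremal, let $\mathsf B_s[\rho]=D_\mu D_uh(m_s,u_s)[\rho]$. Explicitly,
$$\mathsf B_s[\rho]=(D_\mu b[\rho]-D_\mu a[\rho]\nabla u_s)\cdot\nabla+\tfrac12D_\mu a[\rho]:\nabla^2 .$$

Consider extremals with energy at most $M+3$ and $\sup_s\|\lambda\cdot\phi_s\|_5\le1$. Lemma 5 bounds their $\|u_s\|_5$ **independently of $\phi$ and $K$**. So there are constants $B,C_0,C_*\ge1$, independent of $\phi$ and $K$, such that all these extremals satisfy the following.

1. The coefficients of $Q$ obey the bound $B$ of Lemma 4, and $\mathcal A_sV\le C_0$.
2. The remainder in (8) is at most $\frac12C_*^2\|\rho\|_*^2$ in absolute value, and the last assertion of Lemma 6 holds with constant $C_*$.
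3. We have $|D^2G(m_T)[\rho_T,\rho_T]|+\int|D_\mu^2\mathcal H(m_s,u_s)[\rho_s,\rho_s]|ds\le C_*^2\|\rho\|_*^2$.
4. The coefficients of $\mathsf B_s[\rho_s]-a\nabla w_s\cdot\nabla$ have $L^2(m_s\,ds)$ norm at most $C_*\big(\|\rho\|_*+(\int\langle a\nabla w\cdot\nabla w,m\rangle ds)^{1/2}\big)$.

Let
$$\mathcal Z=\{(t,\mu,\theta):\ \langle V,\mu\rangle<R_1+3+C_0t\}.$$
Along any controlled flow, $\frac d{ds}\langle V,m_s\rangle\le C(1+\langle|v_s|^2,m_s\rangle)$. So all flows from $\mathcal Z$ with energy at most $M+3$ stay in one compact set $\mathcal K\subset\mathcal P$.

Now **fix $\phi$ and $K$** by Lemma 4 with this $\mathcal K$, this $B$, and $\varepsilon=(2C_*^2+4C_*)^{-1}$. Then fix $\eta\in(0,1]$ so that $|\lambda|\le\eta$ implies $\sup_s\|\lambda\cdot\phi_s\|_5\le1$.

The choice of $\varepsilon$ gives the following implication for nonnegative numbers:
$$\mathcal E+y^2\le C_*^2n^2+\delta^2,\quad n\le\varepsilon\big(C_*(\sqrt{\mathcal E}+n)+y+\delta\big)\quad\Longrightarrow\quad n\le\delta .\tag{11}$$
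Indeed, $\sqrt{\mathcal E}$ and $y$ are at most $C_*n+\delta$, so $n\le n/2+\delta/(2C_*)$.

Call an extremal at $z\in\mathcal Z$ *good* if $|\lambda|<\eta$ and its cost is less than $M+3$. Let $\mathcal O$ be the set of points that have a good extremal.

### 4.2 Uniqueness and smoothness

**Lemma 8.**

(i) A good extremal is optimal, and all optimal controls at that point have the same flow. So $\lambda(z)$ and $z_s$ are well defined on $\mathcal O$.

(ii) If $z\in\mathcal O$, then $z_s\in\mathcal O$ and $\lambda(z_s)=\lambda(z)$ for $s\in[t,T]$.

(iii) The set $\mathcal O$ is relatively open in $\mathcal Z$. The functions $S$, $\lambda$ and $(z,s)\mapsto z_s$ are continuous on it. The set $\{z\in\mathcal O:|\lambda|\le3\eta/4,\ S\le M+2\}$ is closed in $\mathcal Z$.

(iv) If $z\in\mathcal Z$ and $S(z)<U(t,\mu)+\eta^2/8$, then $z\in\mathcal O$, $|\lambda(z)|<\eta/2$ and $S(z)<M+1$.

*Proof.* (i) Suppose $J(z;v)\le J(z;v^*)$. Then the flow of $v$ stays in $\mathcal K$. By (8), $\mathcal E+|Y(\rho)|^2\le C_*^2\|\rho\|_*^2$. Lemma 4 supplies the second hypothesis of (11), with $n=\|\rho\|_*$, $y=|Y(\rho)|$ and $\delta=0$. Hence $\rho=0$ and $\mathcal E=0$, and the costs are equal.

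(ii) The restriction to $[s,T]$ is an extremal at $z_s$ with the same $\lambda$ and no larger cost. Also $z_s\in\mathcal Z$, because $\mathcal AV\le C_0$.

(iii) The function $S$ is upper semicontinuous, being an infimum of continuous functions. Let $z_n\to z\in\mathcal O$ in $\mathcal Z$, and take optimal extremals at $z_n$. By Lemma 7, their subsequential limits are extremals at $z$ of cost at most $S(z)$. By (i), these limits have the flow, multiplier and cost of the good extremal. This proves openness and continuity. Closedness follows directly from Lemma 7.

(iv) The zero control gives $U\le M$, and an optimal extremal satisfies $U+\frac12|\lambda|^2\le S$. ∎

The time slice $\mathcal O_t$ is relatively open in the convex set $\mathcal Z_t$. Derivatives on $\mathcal O_t$ will mean Fréchet derivatives relative to this set, acting on $\{\rho\in E_r:\langle1,\rho\rangle=0\}\times\mathbb R^K$. They are unique, because the directions $\delta_x-\mu$ are admissible and span a dense subspace of the first factor.

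Call $\Phi:\mathcal O\to\mathbb R$ *regular* if it is bounded and continuous and, for every $r\ge3$, the function $\Phi(t,\cdot,\cdot)$ is infinitely differentiable for the norm of $E_r\times\mathbb R^K$, with each derivative bounded uniformly on $\mathcal O$. For regular $\Phi$, the Lions derivatives are
$$\partial_\mu\Phi(z)(x)=D_\mu\Phi[\nabla_x\delta_x],\qquad\partial^2_\mu\Phi(z)(x,y)=D^2_\mu\Phi[\nabla_x\delta_x,\nabla_y\delta_y].$$

**Proposition 9.** The functions $S$ and $\lambda$ are regular, and $\partial_\mu S(z)=\nabla u_t$. For $r\ge3$, $j\ge1$ and $r'=r+2j+2$, the map $(\mu,\theta)\mapsto(m_s,\theta_s)$ is of class $C^j$ on $\mathcal O_t$, from the norm of $E_r\times\mathbb R^K$ to that of $E_{r'}\times\mathbb R^K$. Its derivatives are bounded uniformly in $z\in\mathcal O$ and $s$.

*Proof.* Let $\mathcal X=C([t,T];E_{r'})\times\mathcal C^{r'+2}$. By (H1), the coefficients, potential and terminal value used to define $\mathcal T$ depend smoothly on $(m,u,\theta)\in\mathcal X\times\mathbb R^K$, with values in spaces of arbitrarily high spatial regularity. By (D), the same is true of $\tilde u$. A second application of (D) shows that
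$$\mathcal T:\mathcal X\times E_r\times\mathbb R^K\to\mathcal X$$
is $C^j$, with derivatives bounded on bounded sets, uniformly in $t$. Good extremals are uniformly bounded in $\mathcal X$ by Lemma 5. We show that $\mathrm{Id}-D_{(m,u)}\mathcal T$ has a uniformly bounded inverse at them.

*The linearization.* Write $(\tilde\rho,\tilde w)=D_{(m,u)}\mathcal T(\rho,w)$. By (2),
$$\tilde w_\tau=Q_{\tau,T}D^2G[\rho_T,\delta_\bullet]+\int_\tau^TQ_{\tau,s}F_s\,ds,\tag{12}$$
where
$$F_s(x)=D_\mu^2\mathcal H(m_s,u_s)[\rho_s,\delta_x]+\langle\mathsf B_s[\delta_x]w_s,m_s\rangle+Y(\rho)\cdot\phi_s(x),$$
and
$$\langle\varphi,\tilde\rho_s\rangle=\int_t^s\big\langle(\mathsf B_\tau[\rho_\tau]-a\nabla\tilde w_\tau\cdot\nabla)Q_{\tau,s}\varphi,m_\tau\big\rangle d\tau .\tag{13}$$
The operator $(\rho,w)\mapsto(\rho,w-\tilde w)$ is invertible, since it is triangular and (12) is of Volterra type in $w$. The operator $(\rho,w)\mapsto\tilde\rho$ is compact by Lemma 4. Thus $\mathrm{Id}-D_{(m,u)}\mathcal T$ is Fredholm of index zero.

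*The estimate.* Put
$$e=\|(\rho,w)-(\tilde\rho,\tilde w)\|_{\mathcal X},\qquad n=\|\tilde\rho\|_*,\qquad\mathcal E=\int_t^T\langle a\nabla\tilde w\cdot\nabla\tilde w,m\rangle ds .$$
Below, $C$ may depend on $\phi$ and $r'$, but not on $z$. Gronwall's lemma in (12) gives $\sup_s\|\tilde w_s\|_{r'+2}\le C(n+e)$.

Test (13) at time $T$ with $D^2G[\rho_T,\delta_\bullet]$. Test it at time $s$ with $F_s$ and integrate in $s$. Adding the results and using (12), we obtain
$$D^2G[\rho_T,\tilde\rho_T]+\int D^2_\mu\mathcal H[\rho,\tilde\rho]\,ds+\int\langle\mathsf B[\tilde\rho]w,m\rangle ds+Y(\rho)\cdot Y(\tilde\rho)=\int\langle\mathsf B[\rho]\tilde w,m\rangle ds-\mathcal E .$$
Replacing $(\rho,w)$ by $(\tilde\rho,\tilde w)$ makes an error of at most $Ce(n+e)$, after which the two $\mathsf B$ terms cancel. Hence
$$\mathcal E+|Y(\tilde\rho)|^2\le C_*^2n^2+Ce(n+e).$$
Lemma 4 applied to (13) gives
$$n\le\varepsilon\big(C_*(\sqrt{\mathcal E}+n)+|Y(\tilde\rho)|+Ce\big).$$
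By (11), $n^2\le Ce(n+e)$. Thus $n\le Ce$, and so $\|(\rho,w)\|_{\mathcal X}\le Ce$. Together with the Fredholm property, this proves uniform invertibility.

*Conclusion.* The implicit function theorem gives a $C^j$ family of fixed points near each good extremal. Differentiating the fixed-point equation bounds its derivatives at that extremal uniformly. For nearby parameters in $\mathcal Z_t$, these fixed points are good extremals, so they are optimal by Lemma 8. The cost and $\lambda$ are smooth functions of $(m,u,\theta)$. This proves the regularity assertions.

Finally, apply (8) to two nearby members of the family. Both $\sqrt{\mathcal E}$ and $\|\rho\|_*$ are of first order in the change of parameters, by smooth dependence of $u$ and by (7). Hence $D_\mu S[\rho]=\langle u_t,\rho\rangle$. ∎

## 5. Correctors

For regular $\Phi,\Psi$, define
$$\Gamma(\Phi,\Psi)=\langle a\,\partial_\mu\Phi\cdot\partial_\mu\Psi,\mu\rangle,\qquad\Delta\Phi=\int a(x,\mu):\partial_\mu^2\Phi(x,x)\,\mu(dx),\qquad\mathcal I\Phi(z)=\int_t^T\Phi(z_s)\,ds .$$
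At finitely supported $\mu$, and whenever the time derivative exists, put
$$\mathscr L\Phi=\partial_t\Phi+\big\langle b\cdot\partial_\mu\Phi+\tfrac12a:\nabla_x\partial_\mu\Phi,\mu\big\rangle-\langle\phi_t,\mu\rangle\cdot\nabla_\theta\Phi .$$

**Lemma 10.** The operations $\Gamma$, $\Delta$ and $\mathcal I$ preserve regularity. For regular $\Phi$, the functions $S$, $\lambda$ and $\mathcal I\Phi$, evaluated at $(t,\mu_{\mathbf x},\theta)\in\mathcal O$ with $t<T$, are $C^1$ in $t$ and $C^2$ in $(\mathbf x,\theta)$. At such points,
$$\mathscr LS=\tfrac12\Gamma(S,S),\qquad\mathscr L\lambda=\Gamma(S,\lambda),\qquad\mathscr L\mathcal I\Phi=\Gamma(S,\mathcal I\Phi)-\Phi .\tag{14}$$

*Proof.* We first note that the derivatives of a regular function, applied to fixed directions, are continuous on $\mathcal O$. In $(\mu,\theta)$, this holds locally uniformly in $t$ by the bound on the next derivative. In $t$, it holds because derivatives in admissible directions are locally uniform limits of difference quotients. It extends to all directions by density.

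The functions $\partial_\mu\Phi(\cdot)$ and $x\mapsto\partial^2_\mu\Phi(x,x)$, viewed in $C^r_b$, are bounded linear images of derivatives of $\Phi$ on $E_{r+2}$. The pairing of $C_b^r$ with $E_r$ is bounded and bilinear. Hence $\Gamma$ and $\Delta$ preserve regularity.

For $\mathcal I$, use Lemma 8, Proposition 9 and the chain rule. The derivative bounds are uniform in $s$, so we may differentiate under the integral.

Each of the three functions in (14) is a regular $\Psi$ satisfying
$$\Psi(z)=\int_t^sF(z_\tau)d\tau+\Psi(z_s),$$
with $F=\frac12\Gamma(S,S)$, $0$ and $\Phi$ respectively. For finitely supported $\mu$, Itô's formula gives $m_{t+\tau}=\mu+\tau\mathcal A_t^*\mu+o(\tau)$ in $E_3$. Also $\theta_{t+\tau}=\theta-\tau\langle\phi_t,\mu\rangle+o(\tau)$.

Expand $\Psi(t+\tau,\cdot,\cdot)$ to first order at $(\mu,\theta)$ and use $\nabla u_t=\partial_\mu S$. This shows that the right time derivative exists and satisfies $\mathscr L\Psi=\Gamma(S,\Psi)-F$. That derivative is continuous in $(t,\mathbf x,\theta)$, so it is a two-sided derivative. ∎

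The first identity in (14) is the HJB equation of the penalized problem. Define $S_0=S$ on $\mathcal O$, and for $j\ge1$ define
$$S_j=\frac12\,\mathcal I\Big(\Delta S_{j-1}-\sum_{i=1}^{j-1}\Gamma(S_i,S_{j-i})\Big).\tag{15}$$
All the $S_j$ are regular, and $S_j=0$ at $t=T$ for $j\ge1$.

Fix $k$, and put
$$\Phi_N=\sum_{j=0}^kN^{-j}S_j,\qquad\mathscr L_N=\partial_t+\mathcal L_N-\langle\phi_t,\mu_{\mathbf x}\rangle\cdot\nabla_\theta .$$
On functions of $(t,\mu_{\mathbf x},\theta)$, the chain rule gives $\nabla_{x_i}\Phi=N^{-1}\partial_\mu\Phi(x_i)$ and $\mathscr L_N=\mathscr L+\frac1{2N}\Delta$. Therefore, uniformly on $\mathcal O$,
$$e^{N\Phi_N}\mathscr L_Ne^{-N\Phi_N}=-N\Big(\mathscr L\Phi_N-\frac12\Gamma(\Phi_N,\Phi_N)+\frac1{2N}\Delta\Phi_N\Big)=O(N^{-k}).\tag{16}$$
Indeed, (14) and (15) cancel the coefficients of $N^0,\dots,N^{-k}$ in the parentheses, and the remaining coefficients are bounded.

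## 6. Proof of Theorem 1

Choose smooth cutoffs with values in $[0,1]$ such that:

- $\zeta_1(\lambda)=1$ for $|\lambda|\le\eta/2$, and $\zeta_1(\lambda)=0$ for $|\lambda|\ge3\eta/4$;
- $\zeta_2=1$ on $(-\infty,M+1]$, and $\zeta_2=0$ on $[M+2,\infty)$;
- $\zeta_3=1$ on $[0,R_1+1]$, and $\zeta_3=0$ on $[R_1+2,\infty]$.

Put $\zeta^\circ=\zeta_1(\lambda)\zeta_2(S)$ and $\zeta=\zeta_3(\langle V,\mu\rangle)\zeta^\circ$ on $\mathcal O$. Extend $\zeta^\circ$, $\zeta$ and the $S_j$ by zero outside $\mathcal O$. Since $\theta=Y(m)-\lambda$, the variable $\theta$ is bounded on $\mathcal O$. Throughout, $N$ is large.

**Step 1: the integral almost solves the backward equation.** For $\langle V,\mu\rangle<R_1+3$, let
$$I^\circ=\Big(\frac N{2\pi}\Big)^{K/2}\int\zeta^\circ e^{-N\Phi_N}d\theta .$$
By Lemma 8(iii), extension by zero preserves the differentiability of the integrand in $(t,\mathbf x,\theta)$.

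Take a control that is $1/N$-optimal for $U$, with flow $m$. If $|\theta-Y(m)|\le N^{-1/2}$, then $S\le U+2/N$, so $\zeta^\circ=1$ by Lemma 8(iv). Since $S\ge U$ and the $S_j$ are bounded,
$$C^{-1}e^{-NU}\le I^\circ\le CN^{K/2}e^{-NU}.\tag{17}$$

The product rule gives
$$\mathscr L_N(\zeta^\circ e^{-N\Phi_N})=\zeta^\circ\mathscr L_Ne^{-N\Phi_N}+e^{-N\Phi_N}\big[\mathscr L_N\zeta^\circ-\Gamma(\zeta^\circ,\Phi_N)\big].$$
The bracket is bounded by (14). By Lemma 8(iv), it vanishes unless $S\ge U+\eta^2/8$. By (17), its contribution to the integral is exponentially small relative to $I^\circ$.

The term $\langle\phi_t,\mu\rangle\cdot\nabla_\theta$ in $\mathscr L_N$ integrates to zero. So (16) gives
$$|(\partial_t+\mathcal L_N)I^\circ|\le CN^{-k}I^\circ .\tag{18}$$
Treating the cutoff in the same way gives $|\nabla_{x_i}I^\circ|\le CI^\circ$.

At $t=T$ we have $S=G+\frac12|\theta|^2$ and $\lambda=-\theta$. Hence
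$$I^\circ(T,\mu)=(1-O(e^{-cN}))\,e^{-NG(\mu)}.\tag{19}$$

**Step 2: a global bound.** Let $H=I_{N,k}+B_N=\zeta_3I^\circ+B_N>0$. By (10),
$$-2C_1NB_N\le(\partial_t+\mathcal L_N)B_N\le-NB_N .$$
The derivatives of $\zeta_3$ contribute $O(I^\circ)=O(N^{K/2})$ to $(\partial_t+\mathcal L_N)H$ and to $\nabla_{x_i}H$. They do so only where $\langle V,\mu\rangle\ge R_1+1$, and there $B_N\ge e^N$.

Put $\mathfrak r=(\partial_t+\mathcal L_N)H/H$. We conclude that, everywhere,
$$|\nabla_{x_i}\log H|\le C,\qquad\mathfrak r\le CN^{-k},\qquad H(T,\cdot)\ge(1-Ce^{-cN})e^{-NG}.\tag{20}$$
In particular the feedback is bounded. It is also locally Lipschitz in $\mathbf x$, so the controlled system is well posed.

Where $\langle V,\mu\rangle\le R_0$, we have $\zeta_3=1$ and $B_N\le e^{-N(M+1)}\le Ce^{-N}I^\circ$. In that region,
$$H=(1+O(e^{-N}))I^\circ,\qquad|\mathfrak r|\le CN^{-k}.\tag{21}$$

**Step 3: the weight.** Under $\hat{\mathbb P}$, Itô's formula gives
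$$d\log H=\Big(\mathfrak r+\frac12\sum_i|v_i|^2\Big)ds+\sum_iv_i\cdot dW^i .$$
With $H_0=H(t,\mu_{\mathbf x})$, it follows that
$$\mathcal W=H_0\,\frac{e^{-NG(\mu_T^N)}}{H(T,\mu^N_T)}\exp\Big(\int_t^T\mathfrak r\,ds\Big).$$
Let $\tau$ be the first time at which $\langle V,\mu^N_s\rangle=R_0$. By (19)–(21),
$$\mathcal W\le e^{CN^{-k}}H_0\ \text{ almost surely},\qquad\mathcal W\ge e^{-CN^{-k}}H_0\ \text{ on }\{\tau>T\}.\tag{22}$$

Under the uncontrolled law $\mathbb P$, the process $B_N(s,\mu_s^N)$ is a supermartingale. Since $\langle V,\mu_{\mathbf x}\rangle\le1$,
$$\mathbb P(\tau\le T)\le e^{N(1+C_1T-R_0)}=e^{-N(M+1)}.\tag{23}$$
On $\{\tau\le T\}$, the density of $\hat{\mathbb P}$ with respect to $\mathbb P$ at time $\tau$ is
$$\frac{H(\tau,\mu_\tau^N)}{H_0}\exp\Big(-\int_t^\tau\mathfrak r\,ds\Big)\le CN^{K/2}e^{NM}.$$
Thus $\hat{\mathbb P}(\tau\le T)\le CN^{K/2}e^{-N}$.

Taking expectations in (22) gives $|\log(p_N/H_0)|\le CN^{-k}$. With (21) and (17), this proves (b) and (c).

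It also gives $\mathcal W\le(1+CN^{-k})p_N$ almost surely, and $|\mathcal W/p_N-1|\le CN^{-k}$ on $\{\tau>T\}$. Therefore
$$\mathrm{RE}_N^2\le CN^{-2k}+CN^{K/2}e^{-N},$$
which proves (a). ∎

## 7. The remaining proofs

**Proof of Corollary 2.** Assume $0\le G\le M$ and fix $\epsilon>0$. The set $\mathcal K_1=\{\langle V,\mu\rangle\le R_0\}$ is compact.

For each $\mu\in\mathcal K_1$, choose a smooth function $\chi_\mu$ of finitely many $C_c^\infty$ moments, with values in $[0,1]$. Take it equal to $1$ near $\mu$, and supported in $\mathcal P$ where $|G-G(\mu)|<\epsilon/3$. Then $g_\mu=(G(\mu)-\epsilon/3)_+\chi_\mu\le G$. By compactness, finitely many of these functions satisfy $\max_{j\le n}g_j\ge G-2\epsilon/3$ on $\mathcal K_1$.

For large $\beta$, the function $G_\epsilon=\beta^{-1}\log(\frac1n\sum_je^{\beta g_j})$ satisfies (H1). It obeys $0\le G_\epsilon\le G$ on $\mathcal P$ and $G_\epsilon\ge G-\epsilon$ on $\mathcal K_1$. Estimate (23) does not use smoothness of $G$, so
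$$p_N(G_\epsilon)\le e^{N\epsilon}p_N(G)+e^{-N(M+1)}\le2e^{N\epsilon}p_N(G).$$
Use the feedback of Theorem 1 for $G_\epsilon$ with $k=1$. The weight for $G$ is at most the weight for $G_\epsilon$, which is at most $4e^{N\epsilon}p_N(G)$ for large $N$. Thus $1+\mathrm{RE}_N^2\le4e^{N\epsilon}$. Finally, let $\epsilon=\epsilon_N\to0$ slowly enough. ∎

**Proof of Proposition 3.** Take $b=0$, $\sigma=\mathrm{Id}$, $T=1$, and
$$\psi(x)=\frac x{\sqrt{1+|x|^2}},\qquad G(\mu)=\frac\beta2\big(1-|\langle\psi,\mu\rangle|^2\big),\qquad\text{with }\beta\,\mathbb E\psi_1(W_1)^2>1 .$$

(1) Gaussian integration and rotational symmetry give
$$p_N=\Big(\frac N{2\pi\beta}\Big)^{d/2}\int_{\mathbb R^d}e^{-NF(|\xi|)}d\xi,\qquad F(|\xi|)=\frac\beta2+\frac{|\xi|^2}{2\beta}-\log\mathbb Ee^{\xi\cdot\psi(W_1)} .$$
The function $F$ is smooth, grows quadratically, and has $F'(0)=0$ and $F''(0)<0$. So its minimum $F_*<\beta/2$ is attained at a positive radius. Theorem 1(c) identifies $F_*$ with $U(0,\delta_0)$. Integrating over a shell of width $N^{-1/2}$ at that radius gives the lower bound. The expansion in [BH] would make $p_Ne^{NU(0,\delta_0)}$ converge to a finite limit, so it fails.

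(2) Let $L$ bound the Lipschitz constants, and put $\bar\psi=\langle\psi,\mu^N_1\rangle$. By Gronwall's lemma, $\bar\psi$ is an $e^LN^{-1/2}$-Lipschitz function of the driving noise in Cameron–Martin directions. Choose a unit vector $\mathbf e$ with $\hat{\mathbb E}[\mathbf e\cdot\bar\psi]\le0$, and let $D=\{\mathbf e\cdot\bar\psi\ge\delta\}$. Gaussian concentration gives
$$\hat{\mathbb P}(D)\le\exp(-N\delta^2e^{-2L}/2).$$
Fix $\delta>0$ with $\frac\beta2(1-d\delta^2)>F_*$. Then the event $\{|\bar\psi|<\sqrt d\,\delta\}$ contributes $o(p_N)$ to $p_N$. Its complement is covered by $2d$ rotations of $D$. Hence, for large $N$,
$$\hat{\mathbb E}[\mathcal W;D]=\mathbb E[e^{-NG(\mu_1^N)};D]\ge p_N/(4d).$$
By Cauchy–Schwarz, $1+\mathrm{RE}_N^2\ge(4d)^{-2}/\hat{\mathbb P}(D)$, which grows exponentially. ∎

## References

- [BB] G. Ben Arous, M. Brunaud, *Méthode de Laplace: étude variationnelle des fluctuations de diffusions de type "champ moyen"*, Stochastics Stochastics Rep. 31 (1990).
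- [BBD] R. Bauerschmidt, T. Bodineau, B. Dagallier, *A criterion on the free energy for log-Sobolev inequalities in mean-field particle systems*, preprint (2025).
- [BC] A. Briani, P. Cardaliaguet, *Stable solutions in potential mean field game systems*, NoDEA 25 (2018).
- [BH] Z. W. Bezemek, M. Heldman, *Importance sampling for the empirical measure of weakly interacting diffusions*, arXiv:2210.08591.
- [Bo] E. Bolthausen, *Laplace approximations for sums of independent random vectors, II*, Probab. Theory Related Fields 76 (1987).
- [CD] L.-P. Chaintron, S. Daudin, *Optimal rate of convergence in the vanishing viscosity for quadratic Hamilton–Jacobi equations*, preprint (2025).
- [CJMS] P. Cardaliaguet, J. Jackson, N. Mimikos-Stamatopoulos, P. Souganidis, *Sharp convergence rates for mean field control in the region of strong regularity*, arXiv:2312.11373.
- [CST] J.-F. Chassagneux, Ł. Szpruch, A. Tse, *Weak quantitative propagation of chaos via differential calculus on the space of measures*, arXiv:1901.02556.
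- [DDJ] S. Daudin, F. Delarue, J. Jackson, *On the optimal rate for the convergence problem in mean field control*, J. Funct. Anal. 287 (2024).
- [Du] J. J. Duistermaat, *Oscillatory integrals, Lagrange immersions and unfolding of singularities*, Comm. Pure Appl. Math. 27 (1974).
- [DW] P. Dupuis, H. Wang, *Subsolutions of an Isaacs equation and efficient schemes for importance sampling*, Math. Oper. Res. 32 (2007).
- [GW] P. Glasserman, Y. Wang, *Counterexamples in importance sampling for large deviations probabilities*, Ann. Appl. Probab. 7 (1997).
- [Ku] H. Kunita, *Stochastic Flows and Stochastic Differential Equations*, Cambridge University Press, 1990.
- [LL] J.-M. Lasry, P.-L. Lions, *Mean field games*, Jpn. J. Math. 2 (2007).
- [LM] A. Leclerc, P. Monmarché, *A two-scale approach for sampling local free energy minimisers*, arXiv:2609.36195.
- [Mu] S. Munoz, *The optimal rate of convergence in mean field control via recoupled shadow flows*, arXiv:2607.11062.
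- [Sp] K. Spiliopoulos, *Non-asymptotic performance analysis of importance sampling schemes for small noise diffusions*, arXiv:1310.6928.
- [VW] E. Vanden-Eijnden, J. Weare, *Rare event simulation of small noise diffusions*, Comm. Pure Appl. Math. 65 (2012).
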